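\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Polynomial moment problem]{A short proof of the explicit solution of the polynomial moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pakovich showed that a polynomial $Q$ with $\int_a^bP^k\,dQ=0$ for all $k\ge0$ is a sum of at most three reducible solutions, and he listed the possible forms of $P$ and $Q$. We give a short proof of this theorem and of the generalized second Ritt theorem on which it rests. The original proof starts from the theorem of Pakovich and Muzychuk that every solution is a finite sum of reducible ones. We give a short proof of that too, so the classical second Ritt theorem is the only substantial result quoted.
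\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a non-constant complex polynomial and let $a\ne b$ be complex numbers. The polynomial moment problem of Briskin, Fran\c{c}oise and Yomdin \cite{bfy} asks for all polynomials $Q$ such that
\begin{equation}\label{mom}
\int_a^bP^k\,dQ=0,\qquad k\ge0.
\end{equation}
It comes from the center problem for the Abel equation $y'=P'y^2+Q'y^3$, where \eqref{mom} is a first approximation to the center conditions (see \cite{bry}).

If $P=A\circ W$ with polynomials $A$ and $W$, we call $A$ a \emph{left factor} and $W$ a \emph{right factor} of $P$. A right factor with $W(a)=W(b)$ is an \emph{$[a,b]$-factor}. For such $W$ every polynomial $V\circ W$ solves \eqref{mom}, because the substitution $w=W(z)$ closes the path of integration. These solutions are called \emph{reducible}. There are no others if $a,b$ are not critical points of $P$ \cite{c}, or if $P$ is indecomposable \cite{pa2}. In general, however, a sum of reducible solutions need not be reducible \cite{pa1}.

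Pakovich and Muzychuk \cite{pm} proved that every solution is a sum of reducible ones. This left open how many terms are needed and what they look like. Pakovich \cite{pa} answered both questions with the two theorems below. We write $T_n$ for the Chebyshev polynomials. Two polynomials are \emph{linearly equivalent} if they differ by composition on both sides with polynomials of degree one. We call a polynomial \emph{special} if it is linearly equivalent to some $z^n$ or $T_n$.

\begin{theorem}\label{t1}
Let $P=P_1\circ W_1=\dots=P_r\circ W_r$ be non-constant. If the degrees of the $W_i$ have greatest common divisor $1$, then some $W_i$ is special. If the degrees of the $P_i$ have greatest common divisor $1$, then some $P_i$ is special.
\end{theorem}

\begin{theorem}\label{t2}
Let $P,Q$ be non-constant polynomials satisfying \eqref{mom}, where $a\neq b$. Then there are polynomials $U,C,W,V_i,W_i$ such that
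\[
P=U\circ C\circ W,\qquad Q=\sum_{i=1}^rV_i\circ W_i\circ W,
\]
and one of the following holds, where $\alpha=W(a)$, $\beta=W(b)$, and $R$ denotes a polynomial.
\begin{enumerate}
\item[1)] $r=1$, $C=W_1=z$, and $\alpha=\beta$.
\item[2)] $r=2$, and for some coprime $n>1$, $s\ge1$,
\begin{gather*}
W_1=z^n,\quad W_2=z^sR(z^n),\quad C=z^{sn}R^n(z^n),\\
\alpha^n=\beta^n,\quad R(\alpha^n)=0.
\end{gather*}
\item[3)] $r=2$, and for some coprime $n,m>1$,
\begin{gather*}
W_1=T_n,\quad W_2=T_m,\quad C=T_{nm},\\
T_n(\alpha)=T_n(\beta),\quad T_m(\alpha)=T_m(\beta).
\end{gather*}
\item[4)] $r=3$, and for some odd coprime $n,m>1$,
\begin{gather*}
W_1=T_{2n},\quad W_2=T_{2m},\quad W_3=zR(z^2)\circ T_{nm},\quad C=z^2R^2(z^2)\circ T_{nm},\\
T_n(\alpha)=-T_n(\beta),\quad T_m(\alpha)=-T_m(\beta),\quad \alpha\ne-\beta,\quad R(1)=0.
\end{gather*}
\end{enumerate}
\end{theorem}

The proof in \cite{pa} (we refer to the 2009 preprint) merges the summands of $Q$ two at a time. To do so, it puts pairs of factors into Ritt's normal forms and compares these forms case by case. We work with minimal $[a,b]$-factors and replace the comparisons by three observations.

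First, a suitably normalized right factor $W$ differs from a root of $P$ by $O(1/W)$ at infinity. So if $z^n$ or $T_n$ is a right factor, the shape of any other right factor can be read off from the coefficients of a Laurent polynomial, without Ritt's theorem (Lemma \ref{rigid}). Second, Chebyshev polynomials have no points of multiplicity three or more, and this finishes the induction in Theorem \ref{t1} in a few lines. Third, if a power were one of three minimal $[a,b]$-factors, the other two would give a Ritt pair with three common zeros in an impossible position (Lemma \ref{power}). The first observation, combined with Liouville's theorem, also gives a short proof of the theorem of \cite{pm} that needs neither plane trees nor the topological ``monodromy lemma''.

The theorems are not new, and several ingredients are borrowed. The set-up of the induction in Section \ref{s31} is from \cite{pa}, as are versions of Lemmas \ref{cheb} and \ref{rigid}. Minimal $[a,b]$-factors are the ``$[a,b]$-indecomposable'' factors of \cite{bpy}, where the bound of three on their number is quoted from the journal version of \cite{pa}. Recovering a right factor from a root of $P$ is a classical device (see, e.g., \cite{kl}). The sources of Section \ref{s5} are given there.

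Section \ref{s2} collects the facts we need about two decompositions of a polynomial. Theorem \ref{t1} is proved in Section \ref{s3}, and Theorem \ref{t2} in Section \ref{s4}. Section \ref{s5} proves the theorem of \cite{pm}. A reader who takes that theorem as known, as \cite{pa} does, can stop after Section \ref{s4}.

\section{The equation $P_1\circ W_1=P_2\circ W_2$}\label{s2}

\subsection{Right factors and imprimitivity systems}\label{s21}
We call $W$ and $\mu\circ W$ \emph{equivalent} if $\deg\mu=1$, and we count right factors up to equivalence.

Let $N=\deg P$ and $\varepsilon=e^{2\pi i/N}$. Near infinity the equation $P(z)=t^N$ has a meromorphic solution $z(t)$ with a simple pole. The branches of $P^{-1}$ are
\[
z_j(w)=z(\varepsilon^jw^{1/N}),\qquad j\in\Z_N=\Z/N\Z .
\]
Thus the monodromy group $G$ of $P$ acts on $\Z_N$ and contains all translations.

By L\"uroth's theorem and Galois theory, right factors $W$ correspond bijectively to the fields $\C(W)$ between $\C(P)$ and $\C(z)$, and to the imprimitivity systems of $G$, the two trivial ones included (see \cite[Section 2.1]{zm}). The blocks have size $d=\deg W$. Since $G$ contains the translations, they are the cosets of the subgroup $H_d\subset\Z_N$ of order $d$. The meet and the join of two systems are again systems, and they correspond to the intersection and the sum of the subgroups. This proves the following standard fact \cite{en,tor}.

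\begin{lemma}\label{lattice}
Let $W_1,W_2$ be right factors of $P$ of degrees $d_1,d_2$. Then $W_1$ is a right factor of $W_2$ if and only if $d_1\mid d_2$. Moreover, $P$ has right factors of degrees $\gcd(d_1,d_2)$ and $\lcm(d_1,d_2)$. The latter generates $\C(W_1)\cap\C(W_2)$, so any polynomial of degree $\lcm(d_1,d_2)$ in $\C[W_1]\cap\C[W_2]$ is a right factor of $P$.
\end{lemma}

Left factors are handled by the same lemma. Suppose that $P=P_j\circ W_j$ for several $j$. Write $P=Y\circ C$, where $\deg C$ is the least common multiple of the $\deg W_j$. Then $C=B_j\circ W_j$ and $P_j=Y\circ B_j$ for some polynomials $B_j$, and $\deg Y$ is the greatest common divisor of the $\deg P_j$.

Every right factor is equivalent to a \emph{normalized} one, meaning that $P=A\circ W$ with $A=z^p+O(z^{p-2})$. Such an $A$ has a $p$th root $\varphi(z)=z+O(1/z)$ near infinity. Hence
\begin{equation}\label{root}
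P=\varphi(W)^p,\qquad \varphi(W)=W+O(1/W).
\end{equation}

\subsection{Chebyshev polynomials}
Put $J(u)=(u+u^{-1})/2$, so that $T_n(J(u))=J(u^n)$. Then $T_{nm}=T_n\circ T_m$, $T_2=2z^2-1$, and $T_n(-z)=(-1)^nT_n(z)$. The derivative of $T_n$ has the $n-1$ distinct zeros $\cos(k\pi/n)$, $0<k<n$. Therefore:
\begin{itemize}
\item[$(*)$] a special polynomial of multiplicity at least $3$ at a point $c$ is equivalent to $(z-c)^k$ for some $k$.
\end{itemize}
If $a=J(u)$ and $b=J(v)$, then $2(T_d(a)-T_d(b))=(u^d-v^d)(1-(uv)^{-d})$. Thus
\begin{equation}\label{uv}
T_d(a)=T_d(b)\iff (u/v)^d=1\ \text{ or }\ (uv)^d=1 .
\end{equation}

\begin{lemma}\label{cheb}
Let $n,m$ be coprime. For a given $a$ there is at most one $b\ne a$ with $T_n(a)=T_n(b)$ and $T_m(a)=T_m(b)$. If there is one, then $T_{nm}(a)=T_{nm}(b)=\pm1$.
\end{lemma}

\begin{proof}
The same alternative in \eqref{uv} cannot hold for both $n$ and $m$, since then $v=u^{\pm1}$ and $b=a$. Replacing $v$ by $1/v$ if necessary, we get $v^n=u^n$ and $v^m=u^{-m}$. These equations determine $v$ from $u$, and they give $v^{nm}=u^{nm}=u^{-nm}$.
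\end{proof}

\subsection{The second Ritt theorem}
We quote the following result; a modern proof is in \cite{zm}.

\begin{theorem}[Ritt \cite{r}]\label{ritt}
Let $P_1\circ W_1=P_2\circ W_2$ be non-constant, with $\gcd(\deg P_1,\deg P_2)=\gcd(\deg W_1,\deg W_2)=1$. Then, after interchanging the indices if necessary, there are $\nu,\mu,\sigma_1,\sigma_2$ of degree one such that
\[
(\nu\circ P_1\circ\sigma_1,\ \ \sigma_1^{-1}\circ W_1\circ\mu,\ \ \nu\circ P_2\circ\sigma_2,\ \ \sigma_2^{-1}\circ W_2\circ\mu)
\]
is $(z^sR^n(z),\,z^n,\,z^n,\,z^sR(z^n))$, with $R$ a polynomial and $s\geq0$, or $(T_m,T_n,T_n,T_m)$.
\end{theorem}

\begin{corollary}\label{pair}
\textup{(a)} If two right factors of $P$ have coprime degrees, then after a linear change of the variable either one of them is equivalent to some $z^n$, or they are equivalent to $T_n$ and $T_m$.

\textup{(b)} If two left factors of $P$ have coprime degrees, then either one of them is linearly equivalent to a power, or both are special.
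\end{corollary}

\begin{proof}
Use Lemma \ref{lattice}. For (a), apply Theorem \ref{ritt} to the right factor whose degree is the product of the two degrees. For (b), apply it after cancelling the greatest common right factor of the two complementary factors.
\end{proof}

\section{The equation $P_1\circ W_1=\dots=P_r\circ W_r$}\label{s3}

\subsection{Proof of Theorem \ref{t1}}\label{s31}
We use induction on $r$. The case $r=1$ is trivial and the case $r=2$ is Corollary \ref{pair}, so let $r\ge3$. Write $F_i=W_i$ for the first assertion and $F_i=P_i$ for the second, and suppose that no $F_i$ is special.

Let $y_i$ be the greatest common divisor of the numbers $\deg F_j$, $j\ne i$. By induction $y_i>1$. The $y_i$ are pairwise coprime, so we may assume that $y_1,\dots,y_{r-1}\ge3$. By Section \ref{s21}, the $F_j$ with $j\ne i$ have a common right (respectively, left) factor $Y_i$ of degree $y_i$. Since $y_i$ is coprime to $\deg F_i$ and $F_i$ is not special, Corollary \ref{pair} shows that $Y_i$ is linearly equivalent to a power.

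\emph{Right factors.} We may take $Y_i=(z-c_i)^{y_i}$. The zeros of $P$ are invariant under a non-trivial rotation about $c_i$, so $c_i$ is their center of mass. Hence we may assume that all $c_i=0$. For $i<r$ write $W_i=B_i\circ z^{y_r}$. The polynomials $P_i\circ B_i$ coincide, so by induction some $B_i$, say $B_1$, is special. Now $W_1$ is a polynomial in $z^{y_2}$ and $\gcd(y_2,y_r)=1$, so $B_1$ is a polynomial in $z^{y_2}$ too. By $(*)$ it is equivalent to some $z^k$. Then $W_1$ is special, a contradiction.

\emph{Left factors.} We may take $Y_i=z^{y_i}+c_i$. Then $P-c_i$ is the $y_i$th power of a polynomial, so at least $N/2$ of the $N-1$ zeros of $P'$ lie in $P^{-1}(c_i)$. Hence all the $c_i$ are equal, and we may assume that they are $0$. For $i<r$ write $P_i=B_i^{y_r}$, where the polynomials $B_i\circ W_i$ coincide. By induction some $B_i$, say $B_1$, is special. Since $P_1$ is also a $y_2$th power, every zero of $B_1$ has multiplicity divisible by $y_2$. By $(*)$, $B_1$ is a constant multiple of some $(z-c)^k$. Then $P_1$ is special, a contradiction. \qed

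\subsection{Right factors in the presence of a power or a Chebyshev polynomial}

\begin{lemma}\label{rigid}
Let $W$ be a normalized right factor of $P$ of degree $d$.

\textup{(a)} If $z^n$ is a right factor of $P$, then $W=z^sR(z^n)$ for a polynomial $R$ and some $s\equiv d\pmod n$, $s\geq 0$.

\textup{(b)} If $T_n$ is a right factor of $P$, $n\nmid d$, and $W$ is not equivalent to $T_d$, then $n$ is even and $W=zR(z^2)\circ T_{n/2}$ for a polynomial $R$.
\end{lemma}

\begin{proof}
Put $I(u)=u$ in case (a) and $I(u)=J(u)$ in case (b), and write
\[
L(u)=W(I(u))=\sum_{|k|\le d}\ell_ku^k .
\]
Let $\zeta$ be a primitive $n$th root of unity. Then $P(I(\zeta u))=P(I(u))$. By \eqref{root}, $\varphi(L(\zeta u))$ is a constant multiple of $\varphi(L(u))$, and the leading terms show that the constant is $\zeta^d$. Hence $L(\zeta u)-\zeta^dL(u)=O(u^{-d})$ as $u\to\infty$. In other words,
\[
k>-d\ \text{ and }\ \ell_k\ne0\quad\Longrightarrow\quad k\equiv d\pmod n .
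\]
This proves (a).

In case (b) we have $\ell_k=\ell_{-k}$ and $W=\ell_0+2\sum_{k>0}\ell_kT_k$. By assumption $\ell_k\ne0$ for some $0<k<d$, so $k\equiv d\equiv-k\pmod n$. Thus $n\mid2d$, and since $n\nmid d$, we get $d\equiv n/2\pmod n$. Consequently $W$ is a linear combination of the $T_k$ for which $k$ is an odd multiple of $n/2$. Each of these is an odd polynomial in $T_{n/2}$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

We start from the following statement, which is proved in Section \ref{s5}.

\begin{theorem}[\cite{pm}]\label{sum}
Every non-constant solution of \eqref{mom} is a finite sum of polynomials $V\circ W$, where the $W$ are $[a,b]$-factors of $P$.
\end{theorem}

Call an $[a,b]$-factor \emph{minimal} if none of its right factors of smaller degree is an $[a,b]$-factor. Minimal factors have degree greater than one. By Lemma \ref{lattice}, the degree of one minimal factor never divides the degree of another.

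We shall use the following change of variable. Let $Z$ be a common right factor of two or more minimal $[a,b]$-factors $W_i=\widetilde W_i\circ Z$ of $P=\widetilde P\circ Z$. Then $Z(a)\ne Z(b)$, and the $\widetilde W_i$ are minimal $[Z(a),Z(b)]$-factors of $\widetilde P$.

\begin{lemma}\label{power}
If $z^n$ is a minimal $[a,b]$-factor of $P$, then $P$ has at most one other.
\end{lemma}

\begin{proof}
We have $b=\zeta a$, where $\zeta$ is an $n$th root of unity, primitive by minimality. By Lemma \ref{rigid}(a), every normalized right factor $X$ satisfies
\begin{equation}\label{eq}
X(\zeta z)=\zeta^{\deg X}X(z).
\end{equation}
Suppose that $W_2,W_3$ are two other minimal factors. Write $W_2=A\circ Z$ and $W_3=B\circ Z$, where $\deg A$ and $\deg B$ are coprime and $W_2,W_3,Z$ are normalized. Since $n$ divides neither $\deg W_2$ nor $\deg W_3$, equation \eqref{eq} shows that $W_2$ and $W_3$ vanish at $0$, $a$ and $b$.

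Put $x=Z(a)$ and $\eta=\zeta^{\deg Z}$. As $x\ne Z(b)=\eta x$, we have $x\ne0$, $\eta\ne1$ and $Z(0)=0$. So $A$ and $B$ have three distinct common zeros $0,x,\eta x$. By \eqref{eq}, the zero set of each of them is invariant under multiplication by $\eta$.

Apply Corollary \ref{pair}(a) to $A$ and $B$. Lemma \ref{cheb} excludes the Chebyshev case, so one of them is linearly equivalent to a power. Its zeros are then the vertices of a regular polygon. The polygon is invariant under multiplication by $\eta$, so its center is $0$. But $0$ is one of its vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $W_1,\dots,W_r$ be the minimal $[a,b]$-factors of $P$, and put $d_i=\deg W_i$. Every $[a,b]$-factor is a polynomial in one of them, so Theorem \ref{sum} gives $Q=\sum V_i\circ W_i$. If $r=1$, we are in case 1).

Let $r\ge2$, and let $W$ be the right factor of $P$ of degree $\gcd(d_1,\dots,d_r)$. Taking $W$ as the new variable, we may assume that this greatest common divisor is $1$, and we write $a,b$ for $\alpha,\beta$. Linear changes of the variable can be absorbed into $W$, and replacing $W_i$ by an equivalent polynomial only changes $V_i$.

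\emph{Case $r=2$.} Apply Corollary \ref{pair}(a). If $W_1=T_n$ and $W_2=T_m$, then $T_{nm}$ is a right factor of $P$ by Lemma \ref{lattice}, and we are in case 3). Otherwise we may assume that $W_1=z^n$ and, by Lemma \ref{rigid}(a), that $W_2=z^sR(z^n)$ with $\gcd(s,n)=1$. In particular $s\ge1$. Since $a^n=b^n$ and $a\neq b$, we have $a^s\ne b^s$, so $W_2(a)=W_2(b)$ gives $R(a^n)=0$. By Lemma \ref{lattice}, $W_2^n=z^{sn}R^n(z^n)$ is a right factor of $P$. This is case 2).

\emph{Case $r\ge3$.} By Theorem \ref{t1} some $W_i$ is special, and by Lemma \ref{power} it is not linearly equivalent to a power. So we may assume that $W_1=T_{d_1}$.

Call $W_i$ \emph{Chebyshev} if it is equivalent to $T_{d_i}$. At most two of the $W_i$ are Chebyshev: by \eqref{uv} and minimality, the degree of such a factor is the multiplicative order of $u/v$ or of $uv$. At most one of the $W_i$ is not Chebyshev. Indeed, by Lemma \ref{rigid}(b) all such factors are polynomials in $T_{d_1/2}$. In this variable $W_1$ becomes $T_2$, which is equivalent to $z^2$, so Lemma \ref{power} applies. Hence $r=3$, and we may assume that $W_2=T_{d_2}$ and that $W_3$ is not Chebyshev.

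Put $l=\lcm(d_1,d_2)$. Then $T_l$ is a right factor of $P$ by Lemma \ref{lattice}, and $l\nmid d_3$. By Lemma \ref{rigid}(b) we may take
\[
W_3=zR(z^2)\circ T_{l/2}.
\]
Neither $d_1$ nor $d_2$ divides $d_3$, so neither divides $l/2$. Thus $d_1=2n$ and $d_2=2m$, where $n$ and $m$ contain the same power of $2$. Both $n$ and $m$ divide $l/2$, and hence $d_3$, so $\gcd(n,m)=1$. Therefore $n$ and $m$ are odd and $l=2nm$. Neither divides the other, so $n,m>1$. The polynomial $W_3^2=z^2R^2(z^2)\circ T_{nm}$ lies in $\C[W_3]\cap\C[T_{2nm}]$ and has degree $\lcm(d_3,2nm)$. So it is a right factor of $P$.

Finally, $T_{2n}$ and $T_{2m}$ are $[a,b]$-factors, while $T_n$, $T_m$ and $T_2$ are not. This means that
\[
T_n(a)=-T_n(b),\qquad T_m(a)=-T_m(b),\qquad a\ne-b .
\]
Lemma \ref{cheb}, applied to the points $a$ and $-b$, gives $T_{nm}(a)=-T_{nm}(b)=\pm1$. The equality $W_3(a)=W_3(b)$ now reads $R(1)=-R(1)$. So $R(1)=0$, and we are in case 4).
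\end{proof}

\section{Proof of Theorem \ref{sum}}\label{s5}

As in \cite{pm} (see also \cite{gp}), we turn \eqref{mom} into linear relations between branches and study the $G$-invariant subspace that they span. The relations in Step 1 below go back to \cite{pry}. Lemma \ref{schur} is a form of Muzychuk's theorem on rational Schur rings \cite{mu}, which also underlies \cite{pm}, and the $p$th power argument in its proof is that of Schur and Wielandt \cite{wi}. The main difference from \cite{pm} is Step 3, where Liouville's theorem replaces the topological argument.

\subsection{A lemma on groups containing a full cycle}
Let $G$ be any group of permutations of $\Z_N$ that contains the translations. Call a function $x$ on $\Z_N$ \emph{invariant} if $x(gi-gj)=x(i-j)$ for all $g\in G$ and $i,j\in\Z_N$. Equivalently, convolution with $x$ commutes with $G$. Equivalently again, $x$ is constant on the orbits of the stabilizer of $0$. Convolutions of invariant functions are invariant.

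A set $T$ is called invariant if its indicator $\one_T$ is. A subgroup is invariant exactly when its cosets form an imprimitivity system. If $T$ is invariant, then so are the subgroup $\langle T\rangle$ and the group of periods $\{h:T+h=T\}$. Indeed, $G$ preserves the directed graph with edges $i-j\in T$. The cosets of $\langle T\rangle$ are the components of this graph, and the cosets of the group of periods are the classes of vertices with the same out-neighbors.

Call $x$ \emph{even under units} if $x(uj)=x(j)$ for all $u$ prime to $N$, that is, if $x(j)$ depends only on the order of $j$. By triangularity, the indicators $\one_H$ of the subgroups form a basis for such functions with values in $\Z$, in $\Q$, or in $\Z/p\Z$.

\begin{lemma}\label{schur}
If $x=\sum_Hc_H\one_H$ is invariant, where $c_H\in\Q$, then $c_H=0$ for every subgroup $H$ that is not invariant.
\end{lemma}

\begin{proof}
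We use induction on $N$, the case $N=1$ being trivial. Suppose that $x$ is a counterexample. After dropping the invariant subgroups and rescaling, we may assume that only non-invariant $H$ occur and that the $c_H$ are integers with no common divisor.

Fix a prime $p\mid N$. Write $x=x'+x''$, where $x'$ collects the terms with $p\nmid|H|$. Since $\one_H*\one_H=|H|\one_H$, the $p$th convolution power of $x$ satisfies
\[
x^{*p}\equiv\sum_H c_H^p\,|H|^{p-1}\one_H\equiv x'\pmod p .
\]
So $x'$ and $x''$ are invariant modulo $p$.

Let $T$ be the set on which $x'$, or $x''$, takes a given non-zero value modulo $p$. Then $\one_T$ is invariant and even under units. In the case of $x'$, the group $\langle T\rangle$ has order prime to $p$ and so is proper. We apply the induction hypothesis to the action on $\langle T\rangle$ of its stabilizer in $G$. In the case of $x''$, the group of periods of $T$ contains the subgroup of order $p$. We apply the induction hypothesis to the action of $G$ on the quotient of $\Z_N$ by the group of periods.

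In both cases $\one_T$ is an integer combination of indicators of invariant subgroups of $\Z_N$. Hence the same is true of $x$ modulo $p$. Then $p$ divides every $c_H$, a contradiction.
\end{proof}

\subsection{The degree of a solution}
We return to the notation of Section \ref{s21}. Let $Q$ be a solution of \eqref{mom} of degree $k\ge1$. Let $W$ be a normalized right factor of $P$ whose degree $d$ divides $k$ and is as large as possible. It suffices to prove that
\[
W(a)=W(b).
\]
Indeed, $Q-cW^{k/d}$ is then a solution of smaller degree for a suitable constant $c$, and Theorem \ref{sum} follows by induction on $k$.

Choose paths from a base point near infinity to $P(a)$ and to $P(b)$. Apart from their endpoints they should avoid $P(a)$, $P(b)$ and the critical values of $P$. If $P(a)=P(b)$, take the same path twice. Let $e_a$ be the multiplicity of $P$ at $a$. Put $f_a(j)=1/e_a$ for the $e_a$ branches $z_j$ that tend to $a$ along the first path, and $f_a(j)=0$ for the others. Define $f_b$ in the same way. Let
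\[
F=\{f_a-f_b\}\ \text{ if }P(a)=P(b),\qquad F=\{f_a,f_b\}\ \text{ otherwise},
\]
and let $M\subset\C^N$ be the span of the $G$-orbits of the elements of $F$. Put $\chi_l(j)=\varepsilon^{jl}$. Since $M$ is spanned by rational vectors, $\chi_l\perp M$ is equivalent to $\sum_jf(j)\varepsilon^{jl}=0$ for all $f\in M$.

\smallskip
\emph{Step 1: $\chi_k\perp M$.} For large $w$, condition \eqref{mom} and partial fractions give
\[
0=\int_a^b\frac{Q'(z)\,dz}{P(z)-w}=S(w)+\sum_j\frac{d\,Q(z_j)}{dw}\,\log\frac{z_j-b}{z_j-a},
\]
where $S$ is a polynomial. Continue this identity along the path towards $P(a)$, then $N!$ times around $P(a)$, and back. Every $z_j$ returns to itself. The $j$th logarithm decreases by $2\pi iN!\,(f_a(j)-f_b(j))$ if $P(a)=P(b)$, and by $2\pi iN!\,f_a(j)$ otherwise. Arguing in the same way at $P(b)$, we obtain
\[
\sum_jf(j)\,\frac{d\,Q(z_j)}{dw}=0
\]
for all $f\in F$. By analytic continuation this holds for all $f\in M$. The expansion of $Q(z_j)$ at infinity begins with $\gamma\varepsilon^{jk}w^{k/N}$, where $\gamma\ne0$ does not depend on $j$. Hence $\chi_k\perp M$.

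\smallskip
\emph{Step 2: $\chi_d\perp M$.} The orthogonal projection onto $M$ has a rational matrix and commutes with $G$. So it is convolution with an invariant function $x\colon\Z_N\to\Q$. Its eigenvalue on $\chi_l$ is $\hat x(l)=\sum_jx(j)\varepsilon^{-jl}$, which equals $0$ or $1$. Applying the automorphisms of $\Q(\varepsilon)$, we see that $\hat x$ is even under units, and hence so is $x$. By Lemma \ref{schur}, $x=\sum_ec_e\one_{H_e}$, where $e$ runs over the degrees of the right factors of $P$. Thus
\[
\hat x(l)=\sum_{e\mid l}e\,c_e .
\]
By Lemma \ref{lattice} and the maximality of $d$, such a degree $e$ divides $k$ if and only if it divides $d$. Therefore $\hat x(d)=\hat x(k)=0$.

\smallskip
\emph{Step 3: $W(a)=W(b)$.} By \eqref{root}, $W(z(t))=\omega t^d+O(t^{-d})$ for a constant $\omega$. So by Step 2, for every $f\in M$ the algebraic function
\[
h_f(w)=\sum_jf(j)\,W(z_j(w))
\]
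tends to $0$ as $w\to\infty$. Every branch of $h_f$ has the form $h_{\tilde f}$ with $\tilde f\in M$, and is bounded on bounded sets. The elementary symmetric functions of these branches are therefore entire and tend to $0$. By Liouville's theorem $h_f\equiv0$.

Now take $f\in F$ and let $w$ tend to $P(a)$ or $P(b)$ along the chosen paths. If $P(a)=P(b)$, we get $W(a)-W(b)=0$. Otherwise we get $W(a)=0$ and $W(b)=0$. In both cases $W(a)=W(b)$. \qed

\end{document}
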